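\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{DML}{Dynamical Mordell--Lang Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}

\title[A short proof of dynamical Mordell--Lang for two curves]{A short proof of the dynamical Mordell--Lang conjecture for an affine curve times a projective curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Xie, Yang and Zheng: split self-maps of the product of an affine curve and a projective curve over $\Qbar$ satisfy the dynamical Mordell--Lang conjecture.
\end{abstract}

\maketitle

\section{Introduction}

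The Skolem--Mahler--Lech theorem \cite{Lec53} says that the zeros of a linear recurrence sequence in characteristic $0$ form a finite union of arithmetic progressions, where a single integer counts as a progression. Ghioca and Tucker \cite{GT09} conjectured the following nonlinear version.

\begin{DML}
Let $\Phi$ be an endomorphism of a quasi-projective variety in characteristic $0$. For every point $z$ and every closed subvariety $V$, the return set $\{n\in\mathbb{N}\mid \Phi^n(z)\in V\}$ is a finite union of arithmetic progressions.
\end{DML}

It is known for \'etale maps \cite{BGT10} and for endomorphisms of $\mathbb{A}^2_{\Qbar}$ \cite{Xie17}, among other cases; see the book \cite{BGT16}. This note gives a new proof of the following case. Curves are irreducible and may be singular.

\begin{theorem}[Xie--Yang--Zheng {\cite[Theorem 1.1]{XYZ}}]\label{mainthm}
Let $f$ be an endomorphism of an affine curve $X$ and let $g$ be an endomorphism of a projective curve $Y$, all over $\Qbar$. Then $f\times g$ satisfies the dynamical Mordell--Lang conjecture on $X\times Y$.
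\end{theorem}

The proof in \cite{XYZ} distributes the cases among five earlier results. It uses \cite{BGT10} and \cite{BZ23} when there is an \'etale factor, \cite{XY} for unequal degrees, the theorem on $\mathbb{A}^2$ \cite{Xie17} for two polynomials, and Silverman's approximation theorem \cite{Sil93} for what remains.

Zhang \cite{Zha} has since treated split maps on arbitrary products of curves. He studies the backward orbits of critical points over a $p$-adic field and builds, from Frobenius and tame inertia, a Galois element that moves their deep non-periodic preimages. Chebotarev's theorem then gives a second prime, at which the orbit can be interpolated analytically. The case of endomorphisms of products of smooth projective curves is also attributed to Mishra in \cite[Theorem 1(5)]{GmA}. We have not seen Mishra's proof and cannot compare ours with it.

Our proof uses Siegel's theorem on integral points and the basic properties of heights. The only case of the conjecture that it quotes is the Skolem--Mahler--Lech theorem, for a pair of M\"obius maps. It needs no auxiliary prime and no study of critical orbits, and it treats polynomials and rational maps together. Unlike Zhang's method, it does need one factor to be affine. Its core is the following elementary criterion, in which $\tC$ denotes the normalization of $C$.

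\begin{proposition}\label{mainprop}
Let $K$ be a number field, let $f,g\in K(t)$ have the same degree $d\geq2$, and put $\Phi=f\times g$. Let $C_0,C_1,\ldots\subset\PP^1\times\PP^1$ be geometrically irreducible curves over $K$, neither horizontal nor vertical, with $\Phi(C_{j+1})=C_j$ for all $j$. Suppose that some point of $\tC_0$ has a bounded number of preimages under the induced maps $\tC_j\to\tC_0$. Then $C_0$ is periodic under $\Phi$.
\end{proposition}

The idea is as follows. For large $j$, the hypothesis makes $\tC_{j+1}\to\tC_j$ totally ramified at a point, so its degree can be computed locally, and it turns out to divide $d$. Hence the curves $C_j$ have bounded degree, and Northcott's theorem forces two of them to coincide. For a curve meeting an orbit infinitely often, Siegel's theorem supplies the hypothesis, with the bound $2$.

Several ingredients have precedents. Siegel's theorem was applied to orbits in \cite{Sil93,GTZ08}. Applying it to a backward chain of curves is Xie's idea \cite{Xie17}; he combines it with a local analysis of superattracting germs. Comparing degrees through height growth is standard; see \cite{XY}. In the proof of Proposition \ref{mainprop}, Step 1 is akin to the estimates for branches at infinity in \cite{YZ}, and Step 2 is an instance of Abhyankar's lemma. Step 3 is close to an argument of Pakovich \cite[Section 1.4]{Pak}, who applies Northcott's theorem to fibers of curves of bounded degree. What this note adds is Proposition \ref{mainprop} and the observation that it settles all nonlinear cases of Theorem \ref{mainthm} at once.

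\section{Proof of the main results}

We begin with the classical facts that we use. Points are $\Qbar$-points unless stated otherwise.

\begin{theorem}[Siegel; see {\cite[Theorems D.8.4 and D.9.1]{HS00}}]\label{siegel}
Let $Z$ be a smooth, geometrically irreducible projective curve over a number field $K$. Let $u\in K(Z)$ be nonconstant, and let $S$ be a finite set of places of $K$ containing the archimedean ones. If $u(P)$ is an $S$-integer for infinitely many $P\in Z(K)$, then $Z$ has genus $0$ and $u$ has at most two distinct poles in $Z(\Qbar)$.
\end{theorem}

Let $h$ be the absolute logarithmic height on $\PP^1$; see \cite[Sections B.2 and B.3]{HS00}. By Northcott's theorem, a set of points of bounded height and bounded degree is finite. A rational map $f$ of degree $d\geq1$ satisfies $h\circ f=dh+O(1)$. Telescoping gives a constant $c$ such that, for all $x$ and $n$,
\begin{equation}\label{iterate}
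|h(f^n(x))-d^nh(x)|\leq
\begin{cases}
cd^n&\text{if }d\geq2,\\
cn&\text{if }d=1.
\end{cases}
\end{equation}
If a curve $C\subset\PP^1\times\PP^1$ is neither horizontal nor vertical, then $h(x)$ and $h(y)$ are both ample heights on $C$. So there is a constant $A>0$ with
\begin{equation}\label{compare}
h(y)\leq A(h(x)+1)\quad\text{and}\quad h(x)\leq A(h(y)+1)\qquad\text{for all }(x,y)\in C.
\end{equation}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $p_j,q_j:\tC_j\to\PP^1$ be the two projections, and let $\varphi_j:\tC_{j+1}\to\tC_j$ be induced by $\Phi$. Then
\begin{equation}\label{square}
f\circ p_{j+1}=p_j\circ\varphi_j,\qquad g\circ q_{j+1}=q_j\circ\varphi_j.
\end{equation}
The image of a periodic curve is periodic, so we are free to discard finitely many initial curves and renumber. The number of preimages in $\tC_j$ of the given point is nondecreasing and bounded, hence eventually constant. We may therefore assume that there are points $P_j\in\tC_j$ with $\varphi_j^{-1}(P_j)=\{P_{j+1}\}$ for all $j$.

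\smallskip
\emph{Step 1: for large $j$, $f$ is totally ramified at $p_{j+1}(P_{j+1})$ and $g$ is totally ramified at $q_{j+1}(P_{j+1})$.}
For a nonconstant map $\psi$ of smooth projective curves, let $\rho(\psi,P)\in(0,1]$ be its ramification index at $P$ divided by its degree. This ratio is multiplicative under composition, and $\rho(\varphi_j,P_{j+1})=1$. So \eqref{square} gives
\[
\rho\bigl(f,p_{j+1}(P_{j+1})\bigr)\,\rho(p_{j+1},P_{j+1})=\rho(p_j,P_j).
\]
Thus the sequence $\rho(p_j,P_j)$ is nondecreasing, and it grows by a factor of at least $d/(d-1)$ whenever $f$ is not totally ramified at $p_{j+1}(P_{j+1})$. As the sequence is bounded by $1$, this happens only finitely often. The same argument applies to $g$ and $q_j$. After renumbering, the assertion holds for all $j$.

\smallskip
\emph{Step 2: the degrees of $p_j$ and $q_j$ are bounded.}
Fix $j$, and put $\delta=\deg\varphi_j$ and $\zeta=\exp(2\pi i/\delta)$. Embed $\Qbar$ in $\mathbb{C}$ and view the curves as Riemann surfaces. In suitable local coordinates centered at $P_{j+1}$ and $P_j$, the map $\varphi_j$ is $t\mapsto t^\delta$. By Step 1, in suitable local coordinates centered at $p_{j+1}(P_{j+1})$ and at its image, $f$ is $w\mapsto w^d$. Write $p_{j+1}$ in these coordinates as $w=w(t)$.

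By \eqref{square} we have $w(\zeta t)^d=w(t)^d$. Hence $w(\zeta t)=\omega w(t)$ for a constant $\omega$ with $\omega^d=1$, and so $w(\zeta^dt)=w(t)$. Thus $p_{j+1}$ takes the same value at $t$ and at $\zeta^dt$ for all small $t$, and for the same reason so does $q_{j+1}$. But the normalization map $(p_{j+1},q_{j+1})$ is injective outside a finite set. Therefore $\zeta^d=1$, that is, $\delta$ divides $d$. Taking degrees in \eqref{square}, we get
\[
\deg p_{j+1}=\frac{\delta}{d}\deg p_j\leq\deg p_j,\qquad
\deg q_{j+1}=\frac{\delta}{d}\deg q_j\leq\deg q_j.
\]
So all these degrees are at most $D=\max(\deg p_0,\deg q_0)$.

\smallskip
\emph{Step 3: two of the curves coincide.}
Put $N=2D^2+1$. For each $a\in\{1,\dots,N\}$ and each $j$, choose a point $(a,b_{a,j})\in C_j$. The fiber of $C_j$ over $a$ is defined over $K$ and has at most $D$ points, so $[K(b_{a,j}):K]\leq D$. Since $\Phi^j(a,b_{a,j})\in C_0$, the estimates \eqref{iterate} for $f$ and $g$ and \eqref{compare} for $C_0$ give
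\[
d^j\bigl(h(b_{a,j})-c\bigr)\leq h\bigl(g^j(b_{a,j})\bigr)\leq A\bigl(h(f^j(a))+1\bigr)\leq Ad^j\bigl(h(a)+c+1\bigr).
\]
Hence $h(b_{a,j})$ is bounded independently of $j$. By Northcott's theorem, the tuple $(b_{1,j},\dots,b_{N,j})$ takes only finitely many values. So there are $j<k$ such that $C_j$ and $C_k$ have $N$ points in common. Their intersection number is
\[
\deg p_j\deg q_k+\deg q_j\deg p_k\leq 2D^2<N,
\]
so $C_j=C_k$. Applying $\Phi^k$ gives $\Phi^{k-j}(C_0)=C_0$.
\end{proof}

It remains to produce the chain of curves from an orbit.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $\Phi=f\times g$, let $z_n=(x_n,y_n)=\Phi^n(z_0)$ be an orbit, and let $V\subset X\times Y$ be closed. Lifting the maps and $z_0$ to the normalizations and pulling back $V$, we may assume that $X$ and $Y$ are smooth. The assertion is clear for a finite orbit, so let the $z_n$ be distinct. Splitting $V$ into components, we need only treat a curve $V$ that contains infinitely many $z_n$.

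If $\Phi^m(V)\subset V$ for some $m\geq1$, then the return set is stable under $n\mapsto n+m$, and we are done. This applies when $x_0$ is preperiodic: infinitely many of the $z_n\in V$ then share a first coordinate $x$, so $x$ is periodic and $V=\{x\}\times Y$. It applies likewise when $y_0$ is preperiodic. So assume that the $x_n$ are distinct and that the $y_n$ are distinct. Then $f$ and $g$ are nonconstant, and $\Phi$ extends to a finite endomorphism of $\overline{X}\times Y$, where $\overline{X}$ is the smooth completion of $X$.

Embed $X$ as a closed subvariety of an affine space, so that $f$ is given by polynomials, and let $u$ be a coordinate that is nonconstant on $X$. Choose a number field $K$ over which all the data are defined. Choose a finite set $S$ of places, containing the archimedean ones, such that the coefficients of these polynomials and the coordinates of $x_0$ are $S$-integers. Then every $u(x_n)$ is an $S$-integer.

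Let $C_0$ be the closure of $V$ in $\overline{X}\times Y$. If a curve $C_j$ contains infinitely many $z_n$, then so does $\Phi^{-1}(C_j)$, and hence so does one of its irreducible components $C_{j+1}$. This defines curves $C_0,C_1,\dots$ with $\Phi(C_{j+1})=C_j$. None of them is horizontal or vertical. Each is defined over $K$, because its $K$-points are Zariski dense.

Regard $u$ as a function on $\tC_0$, and let $P$ be one of its poles. All but finitely many of the points $z_n\in C_j$ are smooth on $C_j$ and so lift to $\tC_j(K)$. At these lifts, the pullback of $u$ under $\tC_j\to\tC_0$ takes the $S$-integral values $u(x_{n+j})$. By Theorem \ref{siegel}, this pullback has at most two poles. Hence \emph{$P$ has at most two preimages in every $\tC_j$}. The same theorem shows that $\tC_0$ has genus $0$. Since $\tC_0$ dominates $\overline{X}$ and $Y$, and both have $K$-points, we can identify both with $\PP^1$ over $K$.

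By Northcott's theorem, $h(x_n)$ is unbounded. Applying \eqref{iterate} to a point $x_m$ with $h(x_m)>c$, and arguing in the same way for $g$, we obtain
\[
\lim_{n\to\infty}\bigl(1+h(x_n)\bigr)^{1/n}=\deg f,\qquad
\lim_{n\to\infty}\bigl(1+h(y_n)\bigr)^{1/n}=\deg g.
\]
Since $z_n\in C_0$ for infinitely many $n$, \eqref{compare} shows that $f$ and $g$ have the same degree $d$.

If $d\geq2$, then $C_0$ is periodic by Proposition \ref{mainprop}, and we are done. If $d=1$, represent $f,g$ by matrices $L,M$ and $x_0,y_0$ by vectors $\mathbf{x},\mathbf{y}$, and let $F$ be a bihomogeneous equation of $C_0$. The return set is the set of zeros of $n\mapsto F(L^n\mathbf{x},M^n\mathbf{y})$. This is a linear recurrence sequence, since such sequences are closed under sums and products, and the Skolem--Mahler--Lech theorem completes the proof.
\end{proof}

\end{document}
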